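# Annihilator varieties and Sommers duality via lowest terms of characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Gao, Wang and Xie proved that Sommers duality computes the annihilator variety of any simple highest weight module. Their proof rests on Joseph's formula for that variety, and hence on the theory of Goldie rank polynomials. We give a short direct proof that uses neither. The theorem reduces to two inclusions between spaces of polynomials. One holds because adjoining free variables does not change the numerator of a Hilbert series. The other holds because both spaces contain the lowest term of the numerator of the character. The same argument gives the Gelfand–Kirillov dimension.

## 1. Introduction

### Notation

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ be a complex semisimple Lie algebra, with roots $\Phi$, adjoint group $G$ and dual group $G^\vee$. Identify $\mathfrak g$ with $\mathfrak g^*$ and $\mathfrak h$ with $\mathfrak h^*$ by the Killing form. Then $G$ and $G^\vee$ have the same Weyl group $W$, which acts on
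$$S=\operatorname{Sym}(\mathfrak h^*)=\bigoplus_k S^k .$$
For an irreducible representation $E$ of a reflection subgroup of $W$, let $b(E)$ be the least $k$ such that $E$ occurs in $S^k$.

The *Springer representation* of a nilpotent orbit is the one attached to the trivial local system, normalized so that the regular orbit gives the trivial representation. We write $d$ for Lusztig–Spaltenstein duality. We write $\operatorname{sat}$ and $\operatorname{ind}$ for saturation and induction of orbits from a Levi subgroup.

Let $L^\vee\subseteq G^\vee$ be a pseudo-Levi subgroup, that is, the connected centralizer of a semisimple element. Let $\mathcal O'$ be a nilpotent orbit of $L^\vee$, and let $E$ be the Springer representation of $d(\mathcal O')$. Then $\operatorname{Ind}_{W(L^\vee)}^W E$ has a unique irreducible constituent $j(E)$ with $b(j(E))=b(E)$. The *Sommers dual* $d_{\rm Som}(L^\vee,\mathcal O')$ is the orbit in $\mathfrak g$ whose Springer representation is $j(E)$ [So, §6].

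Fix any $\lambda\in\mathfrak h^*$, and let $L(\lambda)$ be the simple module of highest weight $\lambda-\rho$. The associated variety of its annihilator is the closure of a nilpotent orbit $\mathcal O_{\operatorname{Ann}L(\lambda)}$.

Let $\Phi_\lambda=\{\alpha\in\Phi:\langle\lambda,\alpha^\vee\rangle\in\mathbb Z\}$, with Weyl group $W_\lambda$. Lengths, cells and Lusztig's function $\mathbf a$ refer to $W_\lambda$. For $x\in W_\lambda$, let $\pi_x$ be the special representation of the two-sided cell of $x$. Write $\lambda=w\mu$, with $\mu$ antidominant and $w\in W_\lambda$ of minimal length.

Finally, let $H^\vee$ be the connected centralizer of $t=\exp(2\pi i\lambda)$ in $G^\vee$. Its root system is $\Phi_\lambda^\vee$ and its Weyl group is $W_\lambda$. Let $\mathcal O_\lambda$ be the special orbit of $H^\vee$ with Springer representation $\pi_w$.

### The theorem

**Theorem.**

1. *Let $L^\vee$ be a Levi subgroup of $H^\vee$, and let $\mathcal O'$ be a nilpotent orbit of $L^\vee$ with $d(\mathcal O_\lambda)=\operatorname{sat}_{L^\vee}^{H^\vee}\mathcal O'$. Then $L^\vee$ is a pseudo-Levi subgroup of $G^\vee$, and*
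$$\mathcal O_{\operatorname{Ann}L(\lambda)}=d_{\rm Som}(L^\vee,\mathcal O').$$

2. *Define $w_i$ in the same way as $w$, from the restriction of $\lambda$ to the $i$-th irreducible component of $\Phi_\lambda$. Then*
$$\operatorname{GKdim}L(\lambda)=|\Phi^+|-\mathbf a(w),\qquad \mathbf a(w)=\sum_i\mathbf a(w_i).$$

Part 1 is the main result of Bai–Gao–Wang–Xie [BGWX, Theorem 1.2], who take $\mathcal O'$ distinguished. In part 2, the additivity is their Theorem 1.1, and the dimension formula is due to Lusztig [L85] and Bai–Xie [BX]. The weight $\lambda$ may be singular and nonintegral.

### The known proof

The only proof of part 1 that I know is the one in [BGWX]. The later paper [BJL] quotes the theorem and applies it to the classical types. The proof has two steps.

The first step quotes Joseph's formula: the Springer representation of $\mathcal O_{\operatorname{Ann}L(\lambda)}$ is the truncated induction of $\pi_w$ [J85, Theorem 3.10]. This contains most of the difficulty. It rests on three things:

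- Joseph's theory of Goldie rank polynomials [J80];
- their comparison with the polynomials of orbital varieties [J84], together with Hotta's theorem [Ho];
- the Barbasch–Vogan identification of Goldie rank representations with special representations [BV].

The second step passes from $H^\vee$ to $L^\vee$, as in the proof of [So, Proposition 7]. It uses the Lusztig–Spaltenstein theorem on Springer representations of induced orbits [LS], the transitivity of truncated induction, and its transport to the dual group.

### What is new

The contribution is the proof. It does not use Joseph's formula, Goldie ranks, the classification of primitive ideals, or the Barbasch–Vogan theorem. These are replaced by Lemma 2, whose proof takes under a page. The three tools of the second step are replaced by Lemma 1, whose proof takes a few lines.

The shortcut is in Step 2 of Lemma 2. The order of vanishing of the numerator of a simple character is the first degree of $S$ on which a Kazhdan–Lusztig basis element acts nontrivially. Taking adjoints shows that this degree is constant on two-sided cells. One chain of inequalities then identifies both the degree and the representation.

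Expanding the lowest term of a character along orbital varieties is Joseph's idea [J84]; see also [BBM]. Lemma 1 is the counterpart for orbital varieties of the theorem in [LS], and I claim no priority for it.

## 2. Standard facts

We quote six facts. None of them relates annihilators to Weyl group representations, or induction of orbits to Springer representations. Those two links are proved in §3.

Let $K$ be $G$, $H^\vee$, or a standard Levi subgroup of $H^\vee$. Let $\mathfrak n_K$ be the sum of its positive root spaces. A finitely generated $\mathbb C[\mathfrak n_K]$-module $F$ graded by the root lattice has character
$$\operatorname{ch}F=\frac{N(F)}{\prod_{\alpha\in\Phi_K^+}(1-e^{-\alpha})},$$
where $N(F)$ is a finite linear combination of exponentials. We expand exponentials in $\prod_kS^k$. The *lowest term* of a series is its first nonzero homogeneous component. For a torus-stable closed subvariety $Y\subseteq\mathfrak n_K$, the lowest term of $N(\mathbb C[Y])$ is the *multidegree* $[Y]$.

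**(A) Multidegrees** [MS, §8.5]. If $F\ne0$, the lowest term of $N(F)$ has degree $\operatorname{codim}\operatorname{Supp}F$. It is a positive integer combination of the $[Y]$, where $Y$ runs over the components of $\operatorname{Supp}F$ of maximal dimension.

An *orbital variety* of a nilpotent orbit $\mathcal O$ of $K$ is an irreducible closed subset of $\overline{\mathcal O}\cap\mathfrak n_K$ of the maximal dimension, which is $\frac12\dim\mathcal O$. Let $J_K(\mathcal O)\subseteq S$ be the span of the multidegrees of the orbital varieties of $\mathcal O$.

**(B) The polynomial model of Springer representations** [Ho], [BM]; see also [BBM]. The space $J_K(\mathcal O)$ is $W(K)$-stable and affords the Springer representation $E$ of $\mathcal O$. It lies in $S^{b(E)}$ and is the only copy of $E$ there.

**(C) Induction and duality** [CM, Theorem 7.1.1], [Sp, Ch. III]. Let $\mathfrak l\oplus\mathfrak u$ be a parabolic subalgebra and $\mathcal O$ a nilpotent orbit in $\mathfrak l$. Then $\operatorname{ind}\mathcal O$ meets $\mathcal O+\mathfrak u$ densely and has dimension $\dim\mathcal O+2\dim\mathfrak u$. The map $d$ is an involution on special orbits, and $d\circ\operatorname{sat}=\operatorname{ind}\circ\, d$.

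**(D) Annihilators.** For a simple highest weight module $L$, the variety $V(\operatorname{Ann}L)$ is the closure of one nilpotent orbit, of dimension $2\operatorname{GKdim}L$. The dimension is from [J78]. Irreducibility is presupposed by the statement of the theorem. It is due to Borho–Brylinski and Joseph, and [Vo, §4] proves it without Goldie rank polynomials.

For $x\in W_\lambda$, consider the Kazhdan–Lusztig basis element
$$C_x=\sum_{y\le x}(-1)^{\ell(x)-\ell(y)}P_{y,x}(1)\,y\ \in\ \mathbb C[W_\lambda].$$
Let $\Lambda$ be the coset of $\lambda$ modulo the weight lattice. Call $(x,\nu)$ *admissible* if $\nu\in\Lambda$ is antidominant and $x$ is shortest in $x\operatorname{Stab}_{W_\lambda}(\nu)$. In particular, $(w,\mu)$ is admissible.

**(E) Characters and translation** [KT], [Hu, Ch. 7]. For admissible $(x,\nu)$, the Kazhdan–Lusztig formula reads
$$\operatorname{ch}L(x\nu)=\frac{e^{-\rho}\,(C_xe^\nu)}{\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})}.$$
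Let $\nu_0\in\Lambda$ be regular and antidominant. Translation from $\nu_0$ to $\nu$ sends $L(x\nu_0)$ to $L(x\nu)$. For a simple reflection $s$ of $W_\lambda$, the wall-crossing functor $\theta_s$ replaces $C_x$ by $C_x(1+s)$ in the character of $L(x\nu_0)$.

**(F) Cells** [L84, Ch. 4], [L03, Chs. 14, 15, 20, 23]. Each irreducible $W_\lambda$-module $E$ belongs to a two-sided cell $c(E)$, characterized by two properties:

- $C_yE\neq0$ for some $y\in c(E)$;
- $C_xE\ne0$ implies $c(E)\le_{LR}x$.

If $y\le_{LR}x$, then $\mathbf a(y)\ge\mathbf a(x)$, with equality only if $y\sim_{LR}x$. Also $b(E)\ge\mathbf a(c(E))$. Equality holds for exactly one $E$ in each cell, and this is the definition of the special representation.

Parts of (C) and (F) are verified type by type in the literature, and the earlier proof relies on them too. The argument below has no case distinctions.

## 3. The proof

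**Lemma 1.** *Let $L^\vee$ be a standard Levi subgroup of $H^\vee$, and let $\mathcal O$ be a nilpotent orbit of $L^\vee$. Then $J_{L^\vee}(\mathcal O)\subseteq J_{H^\vee}(\operatorname{ind}\mathcal O)$.*

*Proof.* Write $\mathfrak n_{H^\vee}=\mathfrak n_{L^\vee}\oplus\mathfrak u$, and let $Y$ be an orbital variety of $\mathcal O$. By (C), $Y+\mathfrak u$ lies in $\overline{\operatorname{ind}\mathcal O}$ and has half its dimension. So it is an orbital variety of $\operatorname{ind}\mathcal O$. Since $\mathbb C[Y+\mathfrak u]=\mathbb C[Y]\otimes\mathbb C[\mathfrak u]$, the numerators for $Y$ and $Y+\mathfrak u$ are equal. Hence $[Y]=[Y+\mathfrak u]$. ∎

**Lemma 2.** *Let $(x,\nu)$ be admissible, and let $q$ be the lowest term of $C_xe^\nu$. Then*
$$\deg q=|\Phi^+|-\operatorname{GKdim}L(x\nu)=\mathbf a(x).$$
*Moreover, $q$ lies both in $J_G(\mathcal O_{\operatorname{Ann}L(x\nu)})$ and in the $\pi_x$-isotypic part of $S^{\mathbf a(x)}$.*

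*Proof.* **Step 1: $q$ is a combination of multidegrees of orbital varieties.** Filter $L=L(x\nu)$ by the subspaces $U_i(\mathfrak g)v$, where $v$ is a highest weight vector. Then $F=\operatorname{gr}L$ is a cyclic module over $\operatorname{Sym}(\mathfrak g/(\mathfrak h\oplus\mathfrak n))=\mathbb C[\mathfrak n]$. Give its generator weight $0$. By (E),
$$N(F)=e^{-x\nu}\,(C_xe^\nu).$$
The factor $e^{-x\nu}$ has constant term $1$, so $q$ is also the lowest term of $N(F)$.

The support of $F$ has dimension $\operatorname{GKdim}L$. It lies in $V(\operatorname{Ann}L)$, because $\operatorname{Ann}L$ kills $v$. By (D), its components of maximal dimension are therefore orbital varieties of $\mathcal O_{\operatorname{Ann}L}$. Now (A) gives
$$q\in J_G(\mathcal O_{\operatorname{Ann}L}),\qquad \deg q=|\Phi^+|-\operatorname{GKdim}L. \tag{1}$$

**Step 2: $\deg q$ depends only on the two-sided cell of $x$.** GK dimension does not increase under translation functors or on passing to subquotients. Let $\nu_0\in\Lambda$ be regular and antidominant. By (E), $L(x\nu)$ is a translate of $L(x\nu_0)$. By adjunction, $L(x\nu_0)$ embeds in a translate of $L(x\nu)$. So (1) shows that $\deg q$ is independent of $\nu$. Call it $k(x)$.

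If $C_y$ occurs in $C_x(1+s)$, then (E) shows that $L(y\nu_0)$ is a composition factor of $\theta_sL(x\nu_0)$. These relations generate the preorder $\le_R$. Hence
$$y\le_Rx\ \Longrightarrow\ k(y)\ge k(x). \tag{2}$$

The term of degree $k$ in $C_xe^\nu$ is $C_x\nu^k/k!$. The regular antidominant weights in $\Lambda$ include $\mu-\eta$ for every strictly dominant integral $\eta$. They are therefore Zariski dense in $\mathfrak h^*$, and their $k$-th powers span $S^k$. It follows that
$$k(x)=\min\{k: C_xS^k\ne0\}. \tag{3}$$

Since $P_{y,x}=P_{y^{-1},x^{-1}}$, the operator $C_{x^{-1}}$ is the adjoint of $C_x$ for a $W$-invariant inner product on $S^k$. So (3) gives $k(x^{-1})=k(x)$. Thus (2) also holds for $\le_L$, and hence for $\le_{LR}$. In particular, $k$ is constant on two-sided cells.

**Step 3: the degree and the representation.** By (F), $\pi_x$ occurs in $S^{\mathbf a(x)}$, and some $C_y$ with $y\sim_{LR}x$ acts nontrivially on it. By (3), $k(x)=k(y)\le\mathbf a(x)$.

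Decompose $S^{k(x)}$ into irreducible $W_\lambda$-modules. Let $E$ be any summand with $C_xE\ne0$; there is at least one by (3). By (F),
$$\mathbf a(x)\ \le\ \mathbf a(c(E))\ \le\ b(E)\ \le\ k(x)\ \le\ \mathbf a(x).$$
So equality holds throughout. This gives $k(x)=\mathbf a(x)$, then $x\in c(E)$, and then $E\cong\pi_x$. Therefore $C_xS^{\mathbf a(x)}$ lies in the $\pi_x$-isotypic part of $S^{\mathbf a(x)}$. It contains $q$. ∎

**Proof of the theorem.** *Part 1.* After conjugating in $H^\vee$, we may assume that $L^\vee$ is standard. Let $Z$ be its connected centre. A root of $G^\vee$ is identically $1$ on $tZ$ exactly when it is trivial on both $t$ and $Z$, that is, when it is a root of $L^\vee$. So $L^\vee$ is the connected centralizer of a general element of $tZ$, and is a pseudo-Levi subgroup.

We claim that
$$\boxed{\,J_{L^\vee}(d\mathcal O')\ \subseteq\ J_{H^\vee}(\mathcal O_\lambda)\ \subseteq\ J_G(\mathcal O_{\operatorname{Ann}L(\lambda)}).\,}$$

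By (C), $\mathcal O_\lambda=d(\operatorname{sat}\mathcal O')=\operatorname{ind}(d\mathcal O')$. So the first inclusion is Lemma 1.

By (B), the middle space is an irreducible $W_\lambda$-module, and it is the whole $\pi_w$-isotypic part of $S^{\mathbf a(w)}$. Lemma 2, applied to $(w,\mu)$, gives a nonzero vector common to this space and the $W$-module on the right. This proves the second inclusion.

By (B), the two outer spaces are the Springer representations of $d\mathcal O'$ and $\mathcal O_{\operatorname{Ann}L(\lambda)}$. They lie in the same degree, so they have the same $b$-invariant. By Frobenius reciprocity, the second occurs in the representation induced from the first. By the definition of Sommers duality, $\mathcal O_{\operatorname{Ann}L(\lambda)}=d_{\rm Som}(L^\vee,\mathcal O')$.

*Part 2.* The dimension formula is contained in Lemma 2. The additivity is formal, as in [BGWX]. The Coxeter system $W_\lambda$ is the product of its irreducible factors. Antidominance and minimality of length are tested factor by factor, so $w=(w_i)_i$. The Hecke algebra and its Kazhdan–Lusztig basis are the tensor products of those of the factors. Hence structure constants multiply, and their maximal degrees, which define $\mathbf a$, add. ∎

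## 4. An example

This example illustrates the conventions. Let $\mathfrak g=\mathfrak{sp}_4$, with positive roots $\varepsilon_1\pm\varepsilon_2$, $2\varepsilon_1$, $2\varepsilon_2$, and let $\lambda=(\frac32,\frac12)$. The positive integral roots are $\varepsilon_1\pm\varepsilon_2$, with commuting reflections $s,s'$. We have $w=ss'$, $\mu=-\lambda$ and $C_w=(s-1)(s'-1)$. The lowest term of $C_we^\mu$ is
$$q=2(\varepsilon_1-\varepsilon_2)(\varepsilon_1+\varepsilon_2).$$

For $H^\vee$, of type $A_1\times A_1$, this polynomial spans $J_{H^\vee}(\{0\})$. For $G$, it is the multidegree of the variety of symmetric $2\times2$ matrices of rank at most one in the Siegel nilradical. Indeed, that variety is cut out of $\mathfrak n$ by two equations, of weights $-(\varepsilon_1-\varepsilon_2)$ and $-2(\varepsilon_1+\varepsilon_2)$. It is an orbital variety of the minimal orbit.

So the minimal orbit is both $\mathcal O_{\operatorname{Ann}L(\lambda)}$ and the Sommers dual of the regular orbit of $H^\vee$. This is as expected, since $L(\lambda)$ is the even oscillator module.

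## References

- **[BGWX]** Z. Bai, F. Gao, Y. Wang, X. Xie, *Gelfand–Kirillov dimensions and annihilator varieties of highest weight modules of exceptional Lie algebras*, arXiv:2509.24346.
- **[BJL]** Z. Bai, J. Jiang, Y. Luan, *A new proof for the partition algorithm of the annihilator varieties of highest weight modules*, arXiv:2606.11790.
- **[BX]** Z. Bai, X. Xie, *Gelfand–Kirillov dimensions of highest weight Harish-Chandra modules for $SU(p,q)$*, Int. Math. Res. Not. (2019); arXiv:1707.02565.
- **[BV]** D. Barbasch, D. Vogan, *Primitive ideals and orbital integrals in complex classical groups*, Math. Ann. 259 (1982); *Primitive ideals and orbital integrals in complex exceptional groups*, J. Algebra 80 (1983).
- **[BBM]** W. Borho, J.-L. Brylinski, R. MacPherson, *Nilpotent Orbits, Primitive Ideals, and Characteristic Classes*, Birkhäuser, 1989.
- **[BM]** W. Borho, R. MacPherson, *Représentations des groupes de Weyl et homologie d'intersection pour les variétés nilpotentes*, C. R. Acad. Sci. Paris 292 (1981).
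- **[CM]** D. Collingwood, W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.
- **[Ho]** R. Hotta, *On Joseph's construction of Weyl group representations*, Tôhoku Math. J. 36 (1984).
- **[Hu]** J. Humphreys, *Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$*, AMS, 2008.
- **[J78]** A. Joseph, *Gelfand–Kirillov dimension for the annihilators of simple quotients of Verma modules*, J. London Math. Soc. 18 (1978).
- **[J80]** A. Joseph, *Goldie rank in the enveloping algebra of a semisimple Lie algebra I, II*, J. Algebra 65 (1980).
- **[J84]** A. Joseph, *On the variety of a highest weight module*, J. Algebra 88 (1984).
- **[J85]** A. Joseph, *On the associated variety of a primitive ideal*, J. Algebra 93 (1985).
- **[KT]** M. Kashiwara, T. Tanisaki, *Characters of irreducible modules with non-critical highest weights over affine Lie algebras*, in *Representations and Quantizations (Shanghai, 1998)*, 2000. (This also covers finite type.)
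- **[L84]** G. Lusztig, *Characters of Reductive Groups over a Finite Field*, Princeton, 1984.
- **[L85]** G. Lusztig, *Cells in affine Weyl groups*, Adv. Stud. Pure Math. 6 (1985).
- **[L03]** G. Lusztig, *Hecke Algebras with Unequal Parameters*, AMS, 2003.
- **[LS]** G. Lusztig, N. Spaltenstein, *Induced unipotent classes*, J. London Math. Soc. 19 (1979).
- **[MS]** E. Miller, B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.
- **[So]** E. Sommers, *Lusztig's canonical quotient and generalized duality*, J. Algebra 243 (2001); arXiv:math/0104162.
- **[Sp]** N. Spaltenstein, *Classes unipotentes et sous-groupes de Borel*, Lecture Notes in Math. 946, Springer, 1982.
- **[Vo]** D. Vogan, *Associated varieties and unipotent representations*, in *Harmonic Analysis on Reductive Groups*, Birkhäuser, 1991.
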